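# Adinkras up to R-Symmetry, and the Classification of Adinkraic Supermultiplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adinkras are graphs that encode off-shell supermultiplets of $N$-extended worldline supersymmetry. An Adinkra depends on a basis of component fields and on a basis of supercharges, and we remove both ambiguities. With the supercharges fixed, we classify all adinkraic supermultiplets, including the dashing of edges. When the supercharges may be mixed by $O(N)$, we show that signed counts of closed walks form a complete set of invariants. For indecomposable supermultiplets, every such equivalence can be realized by a matrix from an explicit finite list. Signed permutations of the colors suffice if and only if $N\le5$. We also count the equivalence classes asymptotically.

## 1 Introduction

Reduction to the worldline turns an off-shell supermultiplet into a representation of a very simple superalgebra. Many of these representations can be drawn as Adinkras [2]. Since different Adinkras may depict the same representation, a list of Adinkras is not yet a classification of supermultiplets.

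Doran, Faux, Gates, Hübsch, Iga, Landweber and Miller [1,3] showed that the colored graphs underlying connected Adinkras are exactly the quotients of the $N$-cube by doubly even codes. Ref. [1] introduced the node choice group and used it to classify adinkraic supermultiplets up to the dashing of edges. It constructs the required field redefinitions, states without a general proof that no others identify further chromotopologies, and defers the isomorphism problem for dashings.

Dashings were later classified up to vertex switches [4,5], and Adinkras up to graph isomorphism and switching [6]. Both relations are finer than isomorphism of supermultiplets. For small $N$, supermultiplets have been distinguished by connectivity [8] and by commuting groups and node choice groups [7]. Height functions with $N\le4$ have recently been compared by means of traces [9]. These classifications work with a fixed basis of supercharges, at most permuted. However, the supersymmetry algebra admits all of $O(N)$ as automorphisms, a freedom discussed in Refs. [10,11]. To our knowledge, it has not been determined which Adinkras this freedom identifies.

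In this paper we solve both problems for every $N$.

1. With the supercharges fixed, an indecomposable adinkraic supermultiplet is specified by a height function and by signs on one subcode of its node choice group. Every adinkraic supermultiplet is uniquely a direct sum of these (Theorem 3.2).
2. Adinkraic supermultiplets are $O(N)$-equivalent exactly when certain signed counts of closed walks agree (Theorem 4.1). For indecomposable ones, it suffices to test an explicit finite set of matrices (Theorem 4.3).
3. For indecomposable ones, $O(N)$-equivalence reduces to signed permutations of colors if and only if $N\le5$ (Theorem 4.5).
4. Up to a shift of heights, there are $(2e+o(1))\,2^{2^{N-1}-N}/N!$ indecomposable $O(N)$-classes (Theorem 4.6).

Section 2 fixes the definitions, Section 3 treats field redefinitions, and Section 4 treats rotations of the supercharges. Section 5 summarizes the classification. Appendix A bounds the rotation angles, and Appendix B settles the cases $N\le5$.

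## 2 Supersymmetry and Clifford Modules

### 2.1 Supermultiplets and Field Redefinitions

The supercharges satisfy $\{Q_I,Q_J\}=2i\delta_{IJ}\partial_\tau$ for $I,J=1,\dots,N$. We consider off-shell supermultiplets with finitely many real component fields of definite engineering dimension, and with dimensionless coefficients. The *height* of a field is twice its dimension, normalized to be even for bosons and odd for fermions.

Let $S$ be the real span of the component fields, and $S_p$ the span of those of height $p$. Let $D$ act on $S_p$ as multiplication by $p$. The heights fix the number of derivatives in every term of a transformation rule, so we may suppress $\partial_\tau$ and the factors of $i$, as in Refs. [1,12]. The $Q_I$ then become real matrices with
$$
\{\Gamma_I,\Gamma_J\}=2\delta_{IJ},\qquad \Gamma_IS_p\subset S_{p+1}\oplus S_{p-1}\oplus S_{p-3}\oplus\cdots .
$$
A *homomorphism* is a local, linear, dimension-preserving map that commutes with the supercharges. It becomes a linear map $\varphi:S\to S'$ with
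$$
\varphi\Gamma_I=\Gamma'_I\varphi,\qquad \varphi S_p\subset S'_p\oplus S'_{p-2}\oplus\cdots . \tag{2.1}
$$
The lower terms account for redefinitions such as $F\to F+\dot\phi$. Spaces of homomorphisms are finite-dimensional and idempotents split. By the Krull–Schmidt theorem, the decomposition into indecomposable summands is therefore unique up to isomorphism and order.

For $x\in\mathbb Z_2^N$ put $\Gamma_x=\Gamma_1^{x_1}\cdots\Gamma_N^{x_N}$, and let $e_I$ denote the unit vectors. If $x$ has even weight, then
$$
\Gamma_x^2=(-1)^{\mathrm{wt}(x)/2},\qquad \Gamma_x\Gamma_y=(-1)^{x\cdot y}\,\Gamma_y\Gamma_x .
$$
For a linear code $C$, let $\mathrm{Cl}_C$ be the span of the $\Gamma_c$, $c\in C$, in the abstract Clifford algebra $\mathrm{Cl}$. It is semisimple, being a quotient of the group algebra of a finite group.

If $C$ is doubly even, then $\mathrm{Cl}_C\cong\mathbb R^{|C|}$. A *signing* of $C$ is an algebra homomorphism $\chi:\mathrm{Cl}_C\to\mathbb R$, and we write $\chi(c)$ for $\chi(\Gamma_c)=\pm1$. There are $2^{\dim C}$ signings, and any two differ by a factor $(-1)^{a\cdot c}$. Each signing extends to any larger doubly even code.

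### 2.2 Adinkras

An *Adinkra* for $S$ is a basis of fields, called vertices, that each $\Gamma_I$ permutes up to sign while changing heights by $\pm1$. Edges of color $I$ record the permutation, and dashes record the minus signs. A supermultiplet admitting such a basis is *adinkraic*.

Choose a base vertex $v$ in a connected Adinkra. It determines the following data:

- The *height function* $h:\mathbb Z_2^N\to\mathbb Z$, where $h(x)$ is the height of $\Gamma_xv$. It satisfies $|h(x+e_I)-h(x)|=1$.
- The doubly even code $C=\{c:\Gamma_cv=\pm v\}$.
- The signing $\chi$ of $C$ given by $\Gamma_cv=\chi(c)v$.

The *node choice group* of Ref. [1] is the even code
$$
H=\{a: h(x+a)=h(x)\text{ for all }x\}.
$$
It contains $C$. Conversely, any triple $(h,C,\chi)$ with $C\subset H$ doubly even defines a connected Adinkra on $\mathrm{Cl}\otimes_{\mathrm{Cl}_C}\mathbb R_\chi$. Moving the base vertex to $\pm\Gamma_av$ replaces
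$$
h(x)\ \text{by}\ h(x+a),\qquad \chi(c)\ \text{by}\ (-1)^{a\cdot c}\chi(c). \tag{2.2}
$$
We will also need the *radical*
$$
R=\{r\in H\cap H^\perp:\ \mathrm{wt}(r)\equiv0 \bmod 4\}.
$$
This is a doubly even code that depends only on $h$.

### 2.3 Rotating the Supercharges

For $g\in O(N)$, let $S^g$ have the same fields as $S$ and the generators $\Gamma^g_I=\sum_Jg_{JI}\Gamma_J$. Then $(S^g)^k=S^{gk}$.

**Definition 2.1.** Supermultiplets $S$ and $S'$ are *rotation-equivalent* if $S'\cong S^g$ for some $g\in O(N)$. They are *permutation-equivalent* if $g$ can be taken to be a signed permutation matrix.

## 3 Classifying Adinkraic Supermultiplets

### 3.1 Redefinitions Without Derivatives

Call a supermultiplet *Euclidean* if it is equipped with an inner product for which $D$ and the $\Gamma_I$ are symmetric. The $\Gamma_I$ then change heights by exactly $\pm1$. Call it *balanced* if, in addition,
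$$
\operatorname{tr}(aD)=\mu\operatorname{tr}(a)
$$
for every matrix $a$ commuting with all the $\Gamma_I$. Here $\mu=\operatorname{tr}D/\dim S$ is the mean height, an isomorphism invariant. Both properties pass from $S$ to $S^g$.

An Adinkra is Euclidean when its vertices are declared orthonormal. Put $D_x=\Gamma_x^{-1}D\Gamma_x$. In a connected Adinkra,
$$
D_x\,\Gamma_yv=h(x+y)\,\Gamma_yv . \tag{3.1}
$$
Hence the average of the $D_x$ is the scalar $\mu$. Since $\operatorname{tr}(aD)=\operatorname{tr}(aD_x)$ for every $a$ as above, connected Adinkras are balanced.

The next lemma is a form of the moment map argument of Kempf and Ness [13].

**Lemma 3.1.** *Let $S$ and $S'$ be balanced, with the same mean height. Every homomorphism $\varphi:S\to S'$ satisfies $D'\varphi=\varphi D$. If $S\cong S'$, there is an orthogonal isomorphism.*

*Proof.* Both $\varphi\varphi^T$ and $\varphi^T\varphi$ commute with the Clifford generators. Writing $\varphi_{qp}$ for the block $S_p\to S'_q$, we obtain
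$$
\sum_{p,q}(q-p)\|\varphi_{qp}\|^2=\operatorname{tr}(\varphi\varphi^TD')-\operatorname{tr}(\varphi^T\varphi D)=0 .
$$
By (2.1), only blocks with $q\le p$ occur, so those with $q<p$ vanish. If $\varphi$ is invertible, then $\varphi(\varphi^T\varphi)^{-1/2}$ is an orthogonal isomorphism. ∎

In particular, a balanced supermultiplet is indecomposable exactly when it is irreducible under the algebra generated by $D$ and the $\Gamma_I$. Indeed, the orthogonal projection onto an invariant subspace is an endomorphism, and the image of an endomorphism is invariant.

### 3.2 Removing the Dashing Ambiguity

**Theorem 3.2.**

(a) *Connected Adinkras $(h,C,\chi)$ and $(h',C',\chi')$ depict isomorphic supermultiplets if and only if, after a change of base vertex,*
$$
h=h',\qquad \dim C=\dim C',\qquad C\cap H^\perp=C'\cap H^\perp,
$$
*and $\chi=\chi'$ on this last code.*

(b) *The supermultiplet $(h,C,\chi)$ is indecomposable if and only if $C$ is a maximal doubly even subcode of $H$. Indecomposable adinkraic supermultiplets correspond bijectively to pairs consisting of a height function and a signing of its radical, modulo (2.2). Each translation class of height functions carries exactly $2^{\dim R}$ of them.*

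(c) *Every adinkraic supermultiplet is a direct sum of these, uniquely up to order. Its direct summands are adinkraic.*

*Proof.* By (3.1), the joint eigenspaces of the $D_x$ are the spaces $\Gamma_yE$, $y\in\mathbb Z_2^N/H$, where
$$
E=\mathrm{Cl}_H\,v=\mathrm{Cl}_H\otimes_{\mathrm{Cl}_C}\mathbb R_\chi .
$$
The space $\Gamma_yE$ has eigenvalue function $x\mapsto h(x+y)$.

By Lemma 3.1, an isomorphism intertwines all the $D_x$. After a change of base vertex we therefore have $h=h'$, and the isomorphism restricts to an isomorphism $E\to E'$ of $\mathrm{Cl}_H$-modules. Conversely, $S=\mathrm{Cl}\otimes_{\mathrm{Cl}_H}E$ with $\Gamma_yE$ at height $h(y)$. So when $h=h'$, every $\mathrm{Cl}_H$-map $E\to E'$ extends uniquely to a homomorphism. In particular, $\operatorname{End}S=\operatorname{End}_{\mathrm{Cl}_H}E$.

The vectors $\Gamma_yv$, $y\in H/C$, form a basis of $E$. For $x\in H\setminus C$, the matrix of $\Gamma_x$ in this basis has zero diagonal. For $x\in C$, it is diagonal with entries $(-1)^{x\cdot y}\chi(x)$. Hence
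$$
\operatorname{tr}_E\Gamma_x=
\begin{cases}|H/C|\,\chi(x),&x\in C\cap H^\perp,\\ 0,&\text{otherwise.}\end{cases} \tag{3.2}
$$
Traces determine modules over a real semisimple algebra. This proves (a).

If $C$ lies in a larger doubly even code $\tilde C\subset H$, then $S$ is the direct sum of the $(h,\tilde C,\tilde\chi)$ over the extensions $\tilde\chi$ of $\chi$. This is the splitting construction of Ref. [1].

Suppose instead that $C$ is maximal. An endomorphism of $E$ is specified by sending $v$ to a $\chi$-eigenvector of $\mathrm{Cl}_C$. Thus $\operatorname{End}S$ has a basis of maps
$$
v\mapsto\Gamma_yv,\qquad y\in(H\cap C^\perp)/C .
$$
By maximality, every nonzero class here has weight $2\bmod4$. The corresponding maps square to $-1$. Distinct nonzero classes have inner product $1$, since their sum also has weight $2\bmod 4$, so their maps anticommute. Three independent classes would have a sum of weight $0\bmod4$, which is impossible. Therefore $\operatorname{End}S$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$, and $S$ is indecomposable.

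A maximal $C$ contains $R$, so $C\cap H^\perp=R$. Irreducible modules with proportional traces are isomorphic, so (3.2) shows that $E$ depends only on $\chi|_R$. Every signing of $R$ occurs. The translations fixing $h$ are those in $H$, and they fix $\chi|_R$ because $R\subset H^\perp$. This proves (b).

For (c), split each connected component as above and apply the Krull–Schmidt theorem. ∎

**Example 3.1.** A valise has only two heights, so $H$ is the code of all even words. Its radical is $\langle11\cdots1\rangle$ if $4\mid N$, and zero otherwise. We recover the familiar count of two irreducible Clifford supermodules or one. At the other extreme, an Adinkra with a single lowest vertex has $H=C=R$. All $2^{\dim C}$ signings then give different supermultiplets.

Reversing the signs of the $\Gamma_I$ with $a_I=1$ multiplies $\chi(c)$ by $(-1)^{a\cdot c}$. This has two consequences for an indecomposable adinkraic supermultiplet.

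**Corollary 3.3.** *The sign change $a$ preserves its isomorphism class exactly when $a\in R^\perp$. Its permutation-equivalence class is specified precisely by $h$, up to the symmetries $x\mapsto\sigma x+a$ of the cube, where $\sigma\in S_N$.*

### 3.3 Recognizing Adinkraic Supermultiplets

**Proposition 3.4.** *A Euclidean supermultiplet is adinkraic if $[D,D_x]=0$ for all $x$.*

*Proof.* Conjugating by $\Gamma_y$ shows that all the $D_x$ commute with one another. Let $E$ be a joint eigenspace, with eigenvalues $h(x)$. Then $\Gamma_yE$ is the joint eigenspace for $x\mapsto h(x+y)$, and it lies at height $h(y)$. So $h$ is a height function, and these spaces span an orthogonal summand $\mathrm{Cl}\otimes_{\mathrm{Cl}_H}E$.

Fix a maximal doubly even $C\subset H$. Each irreducible summand of $E$ contains an eigenvector of $\mathrm{Cl}_C$. It therefore receives a nonzero map from one of the irreducible modules in the preceding proof, and is isomorphic to that module. Thus $\mathrm{Cl}\otimes_{\mathrm{Cl}_H}E$ is a sum of connected Adinkras. ∎

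## 4 Rotational Ambiguity

### 4.1 An Example with $N=6$

We begin with two Adinkras that a rotation identifies, although no combination of color permutations, sign changes and field redefinitions does.

**Example 4.1.** On $\mathbb C^8$, with basis $|x\rangle$ for $x\in\mathbb Z_2^3$, define for $j=1,2,3$
$$
\Gamma_{2j-1}|x\rangle=(-1)^{x_1+\cdots+x_{j-1}}|x+e_j\rangle,\qquad
\Gamma_{2j}|x\rangle=i(-1)^{x_1+\cdots+x_j}|x+e_j\rangle .
$$
Regard this as a real space with the sixteen vertices $i^\epsilon|x\rangle$, labeled by $(x,\epsilon)\in\mathbb Z_2^4$. The graph is connected. Its code is $d_6=\langle111100,001111\rangle$, a maximal doubly even code of length six.

Put the vertices with $\mathrm{wt}(x)$ odd at height $1$. Put four of the others at height $0$, and the rest at height $2$. We use two choices for the lowest level:
$$
X=\{|000\rangle,|110\rangle,|101\rangle,|011\rangle\},\qquad
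X'=\{i|000\rangle,|110\rangle,|101\rangle,|011\rangle\}.
$$
These give indecomposable $(4|8|4)$-dimensional supermultiplets $S$ and $S'$.

The labels of $X$ form a subgroup of order four, so $\dim H=4$. The labels of $X'$ have nonzero sum. A four-element set preserved by a nonzero translation has sum zero, so $H'=d_6$ and $\dim H'=2$. By Corollary 3.3, $S$ and $S'$ are not permutation-equivalent.

Now consider
$$
\varphi=e^{i\pi/8}\exp\!\Big(\frac\pi8\big(\Gamma_1\Gamma_2+\Gamma_3\Gamma_4+\Gamma_5\Gamma_6\big)\Big).
$$
Since $\Gamma_{2j-1}\Gamma_{2j}|x\rangle=i(-1)^{x_j}|x\rangle$, this map multiplies $|000\rangle$ by $i$ and fixes $|110\rangle$, $|101\rangle$ and $|011\rangle$. It also preserves the span of the odd vertices. Hence it sends $S_p$ to $S'_p$ for every $p$. Conjugation by $\varphi$ rotates each of the three planes $(\Gamma_{2j-1},\Gamma_{2j})$ through $\pi/4$. So $S$ and $S'$ are rotation-equivalent.

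Thus the node choice group, which is an invariant for fixed supercharges, can change even its dimension under a rotation.

### 4.2 Complete Invariants

A *chord diagram* $\kappa$ is a partition of $\{1,\dots,2m\}$ into pairs. Given a sequence of integers $p=(p_0,\dots,p_{2m})$, consider the walks of length $2m$ on the $N$-cube such that:

- the walk visits the heights $p_0,\dots,p_{2m}$ in order;
- any two steps paired by $\kappa$ have the same color.

Such walks are automatically closed. Give each walk the sign $(-1)^{\mathrm{cr}}$, where $\mathrm{cr}$ counts the pairs of crossing chords with different colors. Let $W_h(\kappa,p)$ be the sum of these signs, over all starting points. It depends only on the height function.

For an arbitrary Adinkra, possibly disconnected, we use *multiple walk counts*. These count tuples of closed walks on the Adinkra, with prescribed heights and a prescribed pairing of all the steps. Paired steps must have equal colors, and may belong to different walks. Each tuple is weighted by $-1$ to the number of dashed steps.

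**Theorem 4.1.**

(a) *Indecomposable adinkraic supermultiplets are rotation-equivalent if and only if $W_h=W_{h'}$.*

(b) *Arbitrary adinkraic supermultiplets are rotation-equivalent if and only if their multiple walk counts agree.*

*Proof.* Let $P_p$ be the projection onto $S_p$. Following the usual approach to matrix invariants [15], form the tensors
$$
T_p(I_1,\dots,I_n)=\operatorname{tr}\big(P_{p_n}\Gamma_{I_n}\cdots P_{p_1}\Gamma_{I_1}P_{p_0}\big).
$$
Replacing $S$ by $S^g$ rotates each index. By the first fundamental theorem for $O(N)$ [14], the invariant tensors are spanned by products of Kronecker deltas, one product for each chord diagram.

(a) If the colors are paired by $\kappa$, anticommutation gives $\Gamma_{I_{2m}}\cdots\Gamma_{I_1}=(-1)^{\mathrm{cr}}$. The contraction of $T_p/\dim S$ along $\kappa$ is therefore $2^{-N}W_h(\kappa,p)$. By Lemma 3.1, an isomorphism $S^g\to S'$ intertwines the $P_p$. So rotation-equivalence implies $W_h=W_{h'}$.

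Conversely, assume $W_h=W_{h'}$. The Haar average of a tensor over $O(N)$ is its orthogonal projection onto the invariants, and so is determined by its contractions. It follows that every word in $D$ and the $\Gamma_I$ has the same normalized trace on $S^g$ and on $S'^g$, once both are averaged over $g$.

On the space of linear maps $X:S\to S'$, with inner product $\operatorname{tr}X^TY$, consider the symmetric operators
$$
X\mapsto D'X-XD,\qquad X\mapsto\Gamma'_IX-X\Gamma^g_I .
$$
Let $L_g\ge0$ be the sum of their squares. Let $\nu$ be the normalized eigenvalue distribution of $L_g$, averaged over $g$. Define $L'_g$ and $\nu'$ in the same way, with $S'$ in place of $S$.

The normalized trace of $(L_g)^n$ is a universal linear combination of products of two normalized traces of words, one on $S'$ and one on $S^g$. Hence $\nu$ and $\nu'$ have equal moments. Both have compact support, so $\nu=\nu'$.

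The operator $L'_1$ annihilates the identity map. By continuity, $\nu'([0,\varepsilon))>0$ for every $\varepsilon>0$. Thus the least eigenvalue of $L_g$ takes arbitrarily small values, and by compactness it vanishes for some $g$. A nonzero element of the kernel intertwines $S^g$ and $S'$, including $D$. Both are irreducible, so it is an isomorphism.

(b) The multiple walk counts are the complete contractions of products of the $T_p$. Suppose $S^g\cong S'$. Split both sides as in Theorem 3.2, and match the summands by the Krull–Schmidt theorem. Applying Lemma 3.1 to each summand gives an isomorphism commuting with $D$. Hence the counts agree.

Conversely, put $\ell=(\dim S+\dim S')^2$. The $T_p$ with $n\le\ell$ form a vector in a finite-dimensional representation of $O(N)$. Polynomial invariants separate the orbits of a compact group, and here they are spanned by the complete contractions. So for some $g$, these tensors agree on $S^g$ and $S'$.

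The spans of the corresponding products on $S^g\oplus S'$ increase with $n$ until they stabilize, which happens by $n=\ell$. The products with $n\le\ell$ therefore span the algebra generated by $D$ and the $\Gamma_I$. This algebra is closed under transposition, hence semisimple. Equality of traces now gives $S^g\cong S'$. ∎

### 4.3 A Normal Form for the Rotation

Theorem 4.1 uses infinitely many numbers. We now give a finite test, which also describes the rotations that relate Adinkras.

Let $S$ be indecomposable and adinkraic, and put
$$
G=\{g\in O(N):S^g\cong S\}.
$$
By Lemma 3.1, $G$ is the image of a closed group of pairs $(g,\varphi)$ with $\varphi$ orthogonal, so it is compact. By Corollary 3.3, its diagonal subgroup is $A\cong R^\perp$. Since $R$ has no word of weight two, $A$ acts on the $N$ coordinate axes by distinct characters. The axes are therefore its only invariant lines.

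We use the Sylow theorem for compact Lie groups [16, §9] in the following form. *A compact Lie group has a subgroup that normalizes a maximal torus, contains a conjugate of every finite 2-subgroup, and in which every finite subset generates a finite 2-group.*

**Lemma 4.2.** *If $S'$ is adinkraic and rotation-equivalent to $S$, then $g$ can be chosen so that $S'\cong S^g$ and the groups $A$ and $gA'g^{-1}$ generate a finite 2-group $\Omega\subset G$. Here $A'$ is the diagonal group of $S'$.*

*Proof.* For any $g$ with $S'\cong S^g$, we have $gA'g^{-1}\subset G$. Replacing $g$ by $kg$, with $k\in G$, conjugates this subgroup by $k$. Now apply the Sylow theorem to $G$. ∎

Put $K=\frac1{\sqrt2}\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$. A *Hadamard layer* is a block diagonal matrix with blocks $(1)$, $K$ and $K\otimes K$, multiplied on both sides by signed permutation matrices. For $n=\lfloor N/2\rfloor$, let $u(\theta)$ rotate the coordinate plane $(2j-1,2j)$ through $\theta_j$, for $j=1,\dots,n$.

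**Theorem 4.3.** *Let $S$ and $S'$ be rotation-equivalent indecomposable adinkraic supermultiplets. Then $S'\cong S^g$ with*
$$
g=w\,u(\theta)\,w',\qquad \theta_1,\dots,\theta_n\in\frac\pi q\,\mathbb Z,\qquad q\le4(8N)^{N/4},
$$
*where $q$ is a positive integer and $w,w'$ are Hadamard layers. If $R$ has no word of weight four, then $w$ can be taken to be a signed permutation. The same holds for $R'$ and $w'$.*

*Proof.* Choose $g$ as in Lemma 4.2. By the Sylow theorem for $O(N)$, the group $\Omega$ normalizes a maximal torus. It therefore permutes $n$ mutually orthogonal planes, and preserves the remaining line if $N$ is odd.

Consider an $A$-orbit of $2^t$ planes. Write $A=A_0\times A_1$, where $A_0$ is their common stabilizer. In one of the planes choose orthonormal $A_0$-eigenvectors $f_1,f_2$, with characters $\lambda_1,\lambda_2$. The vectors $af_j$, $a\in A_1$, give an orthonormal basis for each plane of the orbit.

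For each character $\psi$ of $A_1$, the vector
$$
2^{-t/2}\sum_{a\in A_1}\psi(a)\,af_j \tag{4.1}
$$
is an eigenvector of $A$ with character $(\lambda_j,\psi)$. Up to sign, it is a coordinate vector. The characters of the coordinate axes are distinct, so $\lambda_1\ne\lambda_2$.

These $2^{t+1}$ characters form an affine space over $\mathbb Z_2$. A set of colors whose characters have trivial product is a word of $R$. So $R$ contains every even subset of this affine space with sum zero. For $t\ge1$ there is such a subset of size four. For $t\ge3$ there is one of size six, consisting of an origin, four independent vectors and their sum. Since $R$ is doubly even, $t\le2$. If $R$ has no word of weight four, then $t=0$.

The change of basis (4.1) is $K^{\otimes t}$ for each $j$. Treating every orbit in this way, and including the invariant line, we obtain a basis adapted to the planes. It forms the columns of a Hadamard layer $w$.

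The same argument applies to $gA'g^{-1}$, whose invariant lines are spanned by the columns of $g$. It gives a second basis adapted to the same planes, forming the columns of $gw'^{-1}$ for a Hadamard layer $w'$. Order both bases plane by plane, with matching orientations. Then $gw'^{-1}=w\,u(\theta)$.

Because $\lambda_1\neq\lambda_2$, in each plane both bases are eigenbases of reflections induced by elements of $\Omega$. The product of these two reflections has 2-power order. Hence each $e^{i\theta_j}$ is a root of unity of 2-power order. Appendix A shows that such angles can be replaced by angles satisfying the stated bound. ∎

All adinkraic supermultiplets rotation-equivalent to $S$ can thus be found in finitely many steps. For each matrix $g$ in Theorem 4.3, apply the test of Proposition 3.4 to $S^g$. By Lemma 3.1 this test is also necessary. When it succeeds, the joint eigenvalues of the operators $D_x$ of $S^g$ give the new height function.

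### 4.4 When Permutations Suffice

**Proposition 4.4.** *Let $S$ be indecomposable and adinkraic. Suppose that no symmetry $x\mapsto\sigma x+a$ of $h$ has $\sigma$ of order two. Then every adinkraic supermultiplet rotation-equivalent to $S$ is permutation-equivalent to it.*

*Proof.* Take $\Omega$ from Lemma 4.2, and suppose that $\Omega\ne A$. A proper subgroup of a finite 2-group is smaller than its normalizer, so some $k\in\Omega\setminus A$ normalizes $A$. Then $k$ permutes the coordinate axes. It is not diagonal, since $A$ is the whole diagonal subgroup of $G$. Some power of $k$ induces a permutation of order two. By Theorem 3.2, this permutation takes $h$ to a translate of $h$, contrary to the hypothesis.

Hence $gA'g^{-1}\subset A$. The coordinate axes are then the invariant lines of $gA'g^{-1}$, so $g$ is a signed permutation. ∎

**Theorem 4.5.** *Rotation-equivalence and permutation-equivalence coincide for all indecomposable adinkraic supermultiplets if and only if $N\le5$.*

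*Proof.* Appendix B treats $N\le5$, and Example 4.1 treats $N=6$.

For $N>6$, induce both supermultiplets of that example to the larger Clifford algebra. For $z\in\mathbb Z_2^{N-6}$, place $\Gamma_z\otimes S_p$ at height $p+\mathrm{wt}(z)$, and likewise for $S'$. The map $1\otimes\varphi$ is again a rotation-equivalence. The codes and node choice groups are only padded by zeros. So both supermultiplets remain indecomposable, and their node choice groups still have different dimensions. ∎

### 4.5 Impact on Enumeration

Let $f_N$ be the number of height functions on the $N$-cube modulo additive constants. Galvin [19] proved that
$$
f_N=(2e+o(1))\,2^{2^{N-1}} .
$$

**Theorem 4.6.** *Identify supermultiplets that differ by an overall shift of heights, where an odd shift also exchanges bosons and fermions. As $N\to\infty$, the numbers of isomorphism classes and of rotation-equivalence classes of indecomposable adinkraic supermultiplets are, respectively,*
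$$
(2e+o(1))\,2^{2^{N-1}-N}\qquad\text{and}\qquad(2e+o(1))\,\frac{2^{2^{N-1}-N}}{N!}.
$$

*Proof.* Let $\rho(x)=\sigma x+a$ be a nontrivial symmetry of the cube. There is a face $F$ of codimension two that is disjoint from $\rho F$. If $\sigma=1$, fix any two coordinates, including one with $a_I=1$. If $\sigma(I)=J\ne I$, take $F=\{x_I=0,\ x_J=1+a_J\}$.

Since $\rho$ has finite order, a height function that it preserves up to a constant is preserved exactly. Such a function is determined by its restrictions to the other three faces parallel to $F$. Two of these faces are adjacent to the third, so there are at most $4f_{N-2}^3$ possibilities modulo constants.

The number of height functions with a nontrivial symmetry is therefore at most
$$
2^NN!\cdot4f_{N-2}^3=O\big(2^NN!\,2^{\frac34 2^{N-1}}\big).
$$
Each carries at most $2^N$ indecomposable supermultiplets, so their contribution to either count is negligible.

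Every other height function has $H=0$ and carries exactly one supermultiplet. Its orbit has size $2^N$ under translations and $2^NN!$ under all symmetries of the cube. Theorem 3.2 and Proposition 4.4 give the two counts. ∎

## 5 Conclusions

With the supercharges fixed, an indecomposable adinkraic supermultiplet is a height function together with a signing of its radical, up to a change of base vertex. No other feature of the code or of the dashing survives field redefinitions. Signed permutations of the supercharges remove the signing and leave the height function up to symmetries of the cube.

General rotations identify further height functions, beginning at $N=6$. The walk counts $W_h$ decide exactly which ones, and Theorem 4.3 finds the rotations. These further identifications affect a vanishing proportion of the classes as $N$ grows.

There is a parallel with stabilizer states in quantum information. Their local unitary equivalence reduces to local Clifford operations and diagonal unitaries [17], and the Clifford operations alone do not always suffice [18]. Theorems 4.3 and 4.5 are analogous statements for Adinkras, although their proofs do not use those results.

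We do not claim that the bound on $q$ is sharp. Supermultiplets that are not adinkraic in any basis of supercharges lie outside this classification.

## Appendix A. Bounding the Angles

Write $g(\theta)=w\,u(\theta)\,w'$ and $z_j=e^{i\theta_j}$. Suppose that $S^{g(\theta^0)}\cong S'$, where every $e^{i\theta^0_j}$ has 2-power order. Let $\zeta=e^{i\pi/4}$.

For $g=g(\theta)$, the coefficients of $\Gamma^g_x$ in terms of the $\Gamma_y$ are minors of $g$. By the Cauchy–Binet formula, these are Laurent polynomials in the $z_j$ over $\mathbb Q(\zeta)$, with exponents in $[-1,1]^n$. The entries of the commutators
$$
\big[D,\ (\Gamma^g_x)^TD\,\Gamma^g_x\big]
$$
are therefore Laurent polynomials over $\mathbb Q(\zeta)$ with exponents in $[-2,2]^n$. They vanish at $\theta^0$ by Lemma 3.1 and (3.1).

Define
$$
\Lambda=\Big\{d\in\mathbb Z^n\cap[-4,4]^n:\ d\cdot\theta^0\in\tfrac\pi4\mathbb Z\Big\},\qquad
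Y=\{\theta:\ d\cdot\theta=d\cdot\theta^0\text{ for all }d\in\Lambda\}.
$$
In each polynomial, group the monomials $z^m$ according to the class of $m\cdot\theta^0$ modulo $\pi/4$. Roots of unity of 2-power order that are distinct modulo powers of $\zeta$ are linearly independent over $\mathbb Q(\zeta)$. So each group vanishes separately at $\theta^0$. The ratios of monomials within a group are constant on $Y$, so each group vanishes on all of $Y$.

By Proposition 3.4, $S^{g(\theta)}$ is adinkraic for every $\theta\in Y$. Only finitely many adinkraic supermultiplets have the given numbers of fields at each height. Each occurs for a closed set of $\theta$, because the matrices producing it form a coset of $G$. Since $Y$ is connected, $S^{g(\theta)}\cong S'$ throughout $Y$.

Choose a maximal linearly independent subset of $\Lambda$, and a nonzero maximal minor $\delta$ of the matrix with these rows. If the subset is empty, put $\delta=1$. Hadamard's inequality gives
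$$
|\delta|\le(4\sqrt n)^n\le(8N)^{N/4}.
$$
Set the angles outside this minor to zero, and solve for the others by Cramer's rule. The result is a point of $Y$ with all angles in $\frac{\pi}{4|\delta|}\mathbb Z$. This completes the proof of Theorem 4.3.

## Appendix B. The Cases $N\le5$

Let $S$ and $S'$ be rotation-equivalent, indecomposable and adinkraic, with $N\le5$. They have the same dimension $2^{N-\dim C}$, and $\dim C\le1$.

### B.1 The Trivial Code

Here $R=R'=0$. By Theorem 4.3, after signed permutations we may assume that $S'\cong S^g$ with $g=u(\theta)$. Identify $S$ with $\mathrm{Cl}$, with vertices $\Gamma_y$. Put
$$
\alpha=e_1+e_2,\quad \beta=e_3+e_4,\quad \Delta_1(y)=h(y)-h(y+\alpha),\quad\Delta_2(y)=h(y)-h(y+\beta),
$$
omitting whatever is undefined for small $N$. The functions $\Delta_j$ take values in $\{0,\pm2\}$, and $\Delta_1(y+\alpha)=-\Delta_1(y)$.

Call the first plane *free* if $\Delta_1$ vanishes identically on one of the two classes $y_1+y_2=0$ and $y_1+y_2=1$. Define freeness of the second plane similarly.

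All rotations of a free plane lie in $G$. Indeed, the map $s\mapsto e^{t\Gamma_1\Gamma_2}\,s\,e^{\pm t\Gamma_1\Gamma_2}$ implements a rotation through $2t$. It is the identity on one of the two classes, selected by the sign. On the other class it mixes only $\Gamma_y$ with $\Gamma_{y+\alpha}$. For a free plane, a suitable sign makes it commute with $D$.

We may therefore set $\theta_j=0$ if plane $j$ is free. We may do the same if $\theta_j\in\frac\pi2\mathbb Z$, at the cost of a signed permutation. Suppose that some angle remains, say $\theta_1$. We derive a contradiction.

The operators $D^g_x=(\Gamma^g_x)^{-1}D\Gamma_x^g$ commute with one another, by Lemma 3.1. With $c_j=\cos\theta_j$ and $s_j=\sin\theta_j$, direct computation gives
$$
D^g_{e_1}=c_1^2D_{e_1}+s_1^2D_{e_2}\pm c_1s_1O,\qquad
O\,\Gamma_y=\Delta_1(y+e_1)\,\Gamma_1\Gamma_2\Gamma_y ,
$$
with $c_1s_1\ne0$. If $x_1=x_2=0$ and $\Gamma_x^g=\Gamma_x$, then $O$ commutes with $D_x$. This says
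$$
\Delta_1(y+e_1)\,\Delta_1(y+x)=0\quad\text{for all }y. \tag{B.1}
$$
If the second angle is zero or absent, (B.1) holds for every $x$ with $x_1=x_2=0$. The first plane is then free, a contradiction. So both angles remain, and neither plane is free.

Now take $x\in\langle\beta,e_5\rangle$, for which (B.1) still holds. The operator $D^g_{e_3+x}$ is the sum of $c_2^2D_{e_3+x}+s_2^2D_{e_4+x}$ and a term that shifts vertices by $\beta$. In its commutator with $D^g_{e_1}$, the part that shifts vertices by $\alpha$ must vanish. Hence
$$
\Delta_1(y+e_1)\big(c_2^2\,\Delta_1(y+e_3+x)+s_2^2\,\Delta_1(y+e_4+x)\big)=0. \tag{B.2}
$$

Let $\Delta_1(z)\neq0$. As the first plane is not free, there is a point $a$ with $\Delta_1(a)\ne0$ and $a_1+a_2\ne z_1+z_2$. By (B.1), also $a_3+a_4\neq z_3+z_4$. Put $y=a+e_1$, and choose $x$ so that $y+e_3+x$ is $z$ or $z+\alpha$. Then (B.2) gives
$$
c_2^2\Delta_1(z)+s_2^2\Delta_1(z+\beta)=0,
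$$
and so $\Delta_1(z+\beta)=-\Delta_1(z)$.

Replacing $z$ by $z+\alpha$ if necessary, assume that $\Delta_1(z)=2$. Then
$$
[h(z)-h(z+\beta)]+[h(z+\alpha+\beta)-h(z+\alpha)]=4 .
$$
Each bracket is at most $2$, so both equal $2$. It follows that $h$ is invariant under $\alpha+\beta$ on the coset $z+\langle\alpha,\beta\rangle$.

By symmetry, the same holds when $\Delta_2(z)\ne0$. On all remaining cosets $h$ is constant. Thus $H$ contains the word $\alpha+\beta$ of weight four. This contradicts the maximality of $C=0$.

### B.2 The Code $d_4$

For $N=4$ the graph is $K_{4,4}$. One parity class lies at a single height, and the other occupies at most two heights. Symmetries of the cube exchange the classes and permute either class arbitrarily. So the numbers of vertices at each height determine the permutation-equivalence class.

For $N=5$, take $C=\langle11110\rangle$. The connectivities of these minimal supermultiplets were studied in Ref. [8], but here we need invariants under $O(5)$.

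Divide the vertices into four blocks $B_{ij}$ of size four, with $i=y_1+\cdots+y_4$ and $j=y_5$. Label each block by $\mathbb Z_2^2$, so that color $5$ preserves labels. Distinct vertices of equal parity are at distance two. Vertices of opposite parity are adjacent, unless they lie in $B_{i0}$ and $B_{i1}$ and have different labels. In that case their distance is three.

Translations permute the blocks transitively. Translations and permutations of the first four colors also realize every pair of affine maps of the labels, one for $i=0$ and one for $i=1$, with a common linear part. Indeed, even translations shift both labels, the Klein four-group shifts only one, and the stabilizer of a color supplies the linear parts.

There are at most four heights, and we go through the possibilities.

*Two heights.* The height function is unique up to symmetry.

*Four heights.* Every lowest vertex is at distance three from every highest vertex. These two sets therefore lie in $B_{i0}$ and $B_{i1}$, in some order, and have disjoint labels. Their sizes determine $h$ up to symmetry.

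*Three heights.* We may assume that the lowest level $S_p$ has $s$ vertices in $B_{00}$ and $t$ in $B_{11}$. The unordered pair $\{s,t\}$ determines $h$ up to symmetry, except when $s=t=2$. In that case the two pairs of labels are either parallel or not.

The sum $s+t=\dim S_p$ is a rotation invariant. The $\Gamma_y$ of weight four transform orthogonally under $O(5)$, so by Lemma 3.1 another invariant is
$$
\sum_{\mathrm{wt}(y)=4}\big(\operatorname{tr}P_p\Gamma_y\big)^2=(s-t)^2 .
$$
The equality holds because only $\Gamma_{11110}$ has diagonal entries, and these have opposite signs on $B_{00}$ and $B_{11}$. Thus $\{s,t\}$ is a rotation invariant.

Finally, let $s=t=2$. The group $(H\cap C^\perp)/C$ has order two for parallel pairs and order one otherwise. By the proof of Theorem 3.2, $\operatorname{End}S$ is $\mathbb C$ in the first case and $\mathbb R$ in the second. Rotations do not change this algebra, so the two cases are inequivalent. This completes the proof of Theorem 4.5.
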